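\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{bm}

\newtheorem{thm}{Theorem}
\newtheorem{crl}{Corollary}
\newtheorem{cnj}{Conjecture}
\newtheorem{prp}{Proposition}
\newtheorem{rmk}{Remark}
\newtheorem{dfn}{Definition}
\newtheorem{exm}{Example}

\newcommand{\Q}{\mathbb Q}
\newcommand{\oq}{\overline{\mathbb Q}}
\newcommand{\fa}{\mathfrak a}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ttt}{\,{}^t}

\title{On Kashio's reciprocity law for absolutely abelian fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Kashio conjectured a reciprocity law for the Frobenius action on period-ring-valued invariants of the ray classes of a totally real field $F$.
For class fields which are abelian over $\Q$, he proved it when the modulus is a rational integer and the odd prime $p$ is inert in $F$ or divides the modulus.
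For the same fields we prove it for every modulus and every odd $p$, apart from an explicit exceptional case.
That case does not occur if $p$ is unramified in $F$, or if $[F:\Q]$ is $2$ or odd.
The main step expresses the relevant sums of classical and $p$-adic $\log$ multiple gamma values through Dirichlet $L$-functions, also in the presence of trivial zeros.
When the CM-subfields of a ray class field are abelian over $\Q$, we deduce that, at the same primes, the law for the individual classes is equivalent to the reciprocity law on Stark units.
\end{abstract}

\section{Introduction}

Let $F$ be a totally real field of degree $n$ and $\ff$ an integral ideal, with $(F,\ff)\neq(\Q,(1))$.
We write $C_\ff$ and $H_\ff$ for the narrow ray class group and the narrow ray class field modulo $\ff$.
We fix a prime $p$ and embeddings $\oq\hookrightarrow\mathbb C,\mathbb C_p$.
They determine a real place $\id$ and a prime ideal $\fp$ of $F\subset\oq$.

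To $c\in C_\ff$, Yoshida \cite{Yo} attached a sum $X(c)$ of $\log$ multiple gamma values with correction terms.
For $\fp\mid\ff$, Kashio and Yoshida \cite{KY1} defined a $p$-adic analogue $X_p(c)$.
There are also a monomial $\mathrm P(c)$ in CM-periods and its $p$-adic counterpart $\mathrm P_p(c)$.
We recall all of these in \S 2.
The following is Kashio's form of a conjecture of Yoshida.

\begin{cnj}[{\cite[Conjecture 3]{Ka5}}] \label{cY}
$\exp(X(c))/\mathrm P(c)\in\oq^\times$ for all $c\in C_\ff$.
\end{cnj}

Granting it, one obtains rational powers of elements of $B_{\mathrm{cris}}\overline{\Q_p}$:
\begin{align*}
\Gamma^0(c):=\frac{\exp(X(c))}{\mathrm P(c)}\mathrm P_p(c),\qquad
\Gamma(c):=\frac{\Gamma^0(c)}{\exp_p(X_p(c))}\quad(\text{the latter for }\fp\mid\ff).
\end{align*}
An element $\tau$ of the Weil group $W_{F_\fp}$ acts on them by
$\Phi_\tau=\Phi_{\mathrm{cris}}^{f\deg_\fp\tau}\otimes\tau$, where $N\fp=p^f$.
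Let $\mu_\infty$ be the group of roots of unity.

\begin{cnj}[{\cite[Conjecture 4]{Ka5}}] \label{cK}
Let $c\in C_\ff$ and $\tau\in W_{F_\fp}$.
\begin{enumerate}
\item[\rm(i)] If $\fp\nmid\ff$ and $\deg_\fp\tau=1$, then
$\Phi_\tau(\Gamma^0(c))\equiv\Gamma^0(c)\prod_{\tilde c}\Gamma(\tilde c)\bmod\mu_\infty$,
where $\tilde c$ runs over the classes in $C_{\ff\fp}$ lying above $[\fp]c$.
\item[\rm(ii)] If $\fp\mid\ff$, then $\Phi_\tau(\Gamma(c))\equiv\Gamma(c_\tau c)\bmod\mu_\infty$,
where $c_\tau$ corresponds to $\tau|_{H_\ff}$.
\end{enumerate}
\end{cnj}

Our $\Gamma^0(c)$ is $\Gamma(c;D,\fa_c)$ in \cite{Ka5}, and we have simplified the right-hand side of (i) by means of \cite[Proposition 7-(iv)]{Ka5}.
Let $F\subset K\subset H_\ff$.
We say that a conjecture \emph{holds for $K$} if it is true after taking the product over each fibre of the Artin map $C_\ff\to\Gal(K/F)$.
For $K=H_\ff$ this is the conjecture itself.

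When $F=\Q$, Conjecture \ref{cY} follows from Rohrlich's formula \cite{Gr}.
For $F=\Q$ and odd $p$, Kashio derived Conjecture \ref{cK} from Coleman's formula \cite{Co}; see \cite[Theorem 3]{Ka5}.
For general $F$, he treated fields $K$ abelian over $\Q$ \cite[Theorem 4]{Ka5} under the following assumptions.
\begin{itemize}
\item[(a)] $\ff$ is generated by a rational integer.
\item[(b)] For Conjecture \ref{cK}: $p$ is odd, and either $\fp\mid\ff$ or $p$ is inert in $F$.
\end{itemize}
Unless $F/\Q$ is cyclic, (b) allows only finitely many $p$ for a given $\ff$.
We remove (a), and we replace the second half of (b) by a condition which can fail only at primes ramified in $F$.

\begin{dfn}
We call $\fp$ \emph{exceptional} for $K$ if $F$ has more than one prime above $p$, and
$K\cap F(\mu_{p^\infty})$ contains a CM-extension of $F$ in which $\fp$ splits completely.
\end{dfn}

\begin{thm} \label{main}
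Let $\ff$ be any modulus and let $K$ be an intermediate field of $H_\ff/F$ which is abelian over $\Q$.
Then {\rm Conjecture \ref{cY}} holds for $K$. If $p$ is odd, we also have the following.
\begin{enumerate}
\item[\rm(i)] {\rm Conjecture \ref{cK}-(i)} holds for $K$, provided that $\fp$ is not exceptional for $K$.
\item[\rm(ii)] {\rm Conjecture \ref{cK}-(ii)} holds for $K$.
\end{enumerate}
An exceptional $\fp$ has even ramification index over $\Q$.
Hence {\rm Conjecture \ref{cK}} holds for $K$ at every odd prime unramified in $F$, and at every odd prime if $n=2$ or $n$ is odd.
\end{thm}

Kashio showed that the two conjectures imply the reciprocity law on Stark units up to $\mu_\infty$ \cite[Theorem 1]{Ka5}.
Theorem \ref{main} gives a converse for a class of ray class fields which need not be abelian over $\Q$.

\begin{thm} \label{stark}
Assume that $F\neq\Q$ and that every CM-field between $F$ and $H_\ff$ is abelian over $\Q$ (there may be none).
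Let $H$ be the maximal subextension of $H_\ff/F$ in which $\id$ splits completely.
For $\sigma\in\Gal(H/F)$ put $u(\sigma):=\prod_{c\mapsto\sigma}\exp(\zeta'(0,c))$.
\begin{enumerate}
\item[\rm(i)] {\rm Conjecture \ref{cY}} holds if and only if all $u(\sigma)$ are algebraic.
\item[\rm(ii)] Assume this, and that $p$ is odd and $\fp$ is not exceptional for $H_\ff$.
Then {\rm Conjecture \ref{cK}} holds if and only if $\tau(u(\sigma))\equiv u(\tau|_H\,\sigma)\bmod\mu_\infty$ for all $\sigma$ and all $\tau\in W_{F_\fp}$.
\end{enumerate}
\end{thm}

Unconditional consequences are given in Corollary \ref{crl}.
We do not settle Conjecture \ref{cK}-(i) at exceptional primes, and we prove nothing for totally odd characters whose fields are non-abelian over $\Q$.
The assumption $p\neq2$ is used only to quote the case $F=\Q$.

As in \cite[\S 7]{Ka5}, we start by averaging over $\Gal(F/\Q)$ and factoring $L$-functions.
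The difficulty is that a $p$-adic $L$-function lacks the Euler factors at all $g$ primes above $p$, while the conjecture removes only the one at $\fp$.
For a character $\chi$, the factorization therefore gives the required identity multiplied by $(1-\chi(\fp))^{g-1}$, which may be zero.
To cancel this factor we twist by all characters modulo an auxiliary prime $q$, and show that the error is $p$-adically bounded independently of $q$.
This use of auxiliary primes is modelled on Dasgupta's horizontal argument \cite[Theorem 5.18]{Da}.
The case $\chi(\fp)=1$ is related, through \cite{Ka4}, to the formula for Brumer--Stark units proved by Dasgupta and Kakde \cite{DK} and refined by Honnor \cite{Ho}.
Those results carry a similar hypothesis on $F(\mu_{p^\infty})$; we do not use them.

The paper is organized as follows.
In \S 2 we collect the known facts that we need, and in \S 3 we split the conjectures according to characters.
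In \S 4 we prove the descent formula from $F$ to $\Q$.
Theorems \ref{main} and \ref{stark} are proved in \S 5 and \S 6.

\section{Class invariants and period symbols}

\subsection{The invariants $X(c)$, $X_p(c)$}

Let $E_+$ be the group of totally positive units of $F$ and $h$ the narrow class number.
A \emph{datum} for $c\in C_\ff$ consists of
\begin{itemize}
\item a Shintani domain $D=\coprod_jC(\bm v_j)$, each $\bm v_j$ being a tuple of linearly independent totally positive integers of $F$;
\item an integral ideal $\fa$ such that $\fa\ff$ lies in the narrow ideal class of $c$;
\item totally positive generators $\pi_\fq$ of $\fq^h$ for the primes $\fq$, extended multiplicatively to all ideals.
\end{itemize}
Let $R(c,\bm v)$ be the finite set of vectors $\bm x$ with entries in $\Q\cap(0,1]$ such that $(\bm x\ttt\bm v)\fa\ff$ is an integral ideal in $c$.
Then
\begin{align*}
X(c)&=\sum_j\sum_{\bm x\in R(c,\bm v_j)}\log\Gamma(\bm x\ttt\bm v_j,\bm v_j)-\frac{\zeta(0,c)}{h}\log\pi_{\fa\ff}+V(c),\\
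X_p(c)&=\sum_j\sum_{\bm x\in R(c,\bm v_j)}L\Gamma_p(\bm x\ttt\bm v_j,\bm v_j)-\frac{\zeta(0,c)}{h}\log_p\pi_{\fa\ff}+V_p(c)\qquad(\fp\mid\ff).
\end{align*}
We write $X(c;D,\fa)$ when the datum matters.
Here $\log\Gamma(z,\bm v)$ and $L\Gamma_p(z,\bm v)$ are the derivatives at $s=0$ of Barnes' zeta function $\zeta(s,\bm v,z)$ and of its $p$-adic analogue.
For $|z|_p>\max_i|v_i|_p$, expanding the integral in \cite[\S 2]{Ka3} shows that $L\Gamma_p(z,\bm v)$ is a polynomial times $\log_pz$ plus a convergent Laurent series in $z$, with coefficients in $F$.

We need two properties of the term $V(c)$.
By its definition \cite[Chap.\ III, (3.7)]{Yo}, it has the form $\sum_j\sum_{\bm x\in R(c,\bm v_j)}Q_j(\bm x)$, where $Q_j$ is a real polynomial depending only on $\bm v_j$.
By \cite[Appendix I]{KY2}, it lies in the $F$-span of $\log E_+$.
Replacing $\log$ by $\log_p$ is a well-defined linear map on this span by Baker's theorem, and $V_p(c)$ is the image of $V(c)$.
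In particular $X_p(c)\in F_\fp$.

Put $Z(c,\bm v):=\sum_{\bm x\in R(c,\bm v)}\zeta(0,\bm v,\bm x\ttt\bm v)$.
The summand is a polynomial in $\bm x$ over $F$ depending only on $\bm v$, and by \cite{Sh}
\begin{align} \label{zeta0}
\zeta(0,c)=\frac1n\sum_j\mathrm{Tr}_{F/\Q}Z(c,\bm v_j).
\end{align}
Let $s_\iota\in C_\ff$ be the complex conjugation at a real embedding $\iota$.

\begin{prp} \label{known}
In the following, the assertions on $X_p$ assume $\fp\mid\ff$.
\begin{enumerate}
\item[\rm(i)] {\rm(\cite[Lemmas 1, 4]{Ka3})}
Subdividing a cone or changing its basis does not change $X(c)$.
Replacing a cone $C(\bm v)$ by $\epsilon C(\bm v)$ with $\epsilon\in E_+$ adds $-\frac1n\mathrm{Tr}_{F/\Q}Z(c,\bm v)\log\epsilon$.
Replacing $(D,\fa)$ by $(\alpha^{-1}D,\alpha\fa)$ with $\alpha$ totally positive, or changing the $\pi_\fq$, adds $\frac{\zeta(0,c)}h\log\epsilon$ for some $\epsilon\in E_+$.
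The invariant $X_p(c)$ changes by the same expressions with $\log_p$ in place of $\log$.
\item[\rm(ii)] {\rm(\cite[(5.8), (5.9)]{KY1})}
Let $\fq\mid\fa$ be a prime. The sum of $X(\tilde c;D,\fq^{-1}\fa)$ over the $\tilde c\in C_{\ff\fq}$ above $c$ equals $X(c;D,\fa)$ if $\fq\mid\ff$. Otherwise it equals
\begin{align*}
X(c;D,\fa)-X([\fq]^{-1}c;D,\fq^{-1}\fa)+\tfrac1h\zeta(0,[\fq]^{-1}c)\log\pi_\fq.
\end{align*}
The same holds with $X_p,\log_p$.
\item[\rm(iii)] {\rm(Shintani's formula \cite[Chap.\ III, (3.11)]{Yo} and its analogue \cite[Theorem 6.2]{Ka1}, \cite[Theorem 3.1]{KY1})}
We have $\zeta'(0,c)=\sum_\iota X(\iota(c))$, where $\iota$ runs over the real embeddings and one datum for $c$ is transported by each $\iota$.
If $p^2\mid\ff$, then likewise $\zeta_p'(0,c)=\sum_\iota X_p(\iota(c))$ for the $p$-adic partial zeta function $\zeta_p$.
\item[\rm(iv)] {\rm(\cite{Ka2}, \cite[\S 5]{Ka3})}
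Let $F\neq\Q$ and fix $\iota$ and $c$. There are $\epsilon\in E_+$ and $r\in\Q$ such that
\begin{align*}
X(c)+X(s_\iota c)&=r\log\epsilon+
\begin{cases}0&(\iota\neq\id),\\ \zeta'(0,c)+\zeta'(0,s_\iota c)&(\iota=\id),\end{cases}\\
X_p(c)+X_p(s_\iota c)&=r\log_p\epsilon.
\end{align*}
\end{enumerate}
\end{prp}

Any two data are connected by finitely many of the operations in (i).
Indeed, one first matches the ideals, and then cuts one domain into cones whose translates by units form a subdivision of the other.

\subsection{Ratios}

Let $\mathbb B:=\bigl(\bigcap_{j\geq0}\Phi_{\mathrm{cris}}^jB_{\mathrm{cris}}\bigr)\overline{\Q_p}$.
The $p$-adic CM-periods are units of this ring, and the $\Phi_\tau$ give an action of the Weil group on it.
We use the $\Q$-vector spaces
\begin{align*}
\mathcal B:=\mathbb B^\times\otimes\Q,\qquad
\mathcal M:=\bigl((\mathbb C^\times\times\mathbb B^\times)/\oq^\times\bigr)\otimes\Q,
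\end{align*}
written additively. Tensoring with $\Q$ disposes of $\mu_\infty$.
We denote the class of $(z,b)$ by $[z:b]$, and we embed $\mathcal B$ in $\mathcal M$ by $b\mapsto[1:b^{-1}]$.
Thus $[z:b]\in\mathcal B$ exactly when $z$ is algebraic, and then it equals $z/b$.

Let $U$ be the group of totally positive elements of $F$ which are units at $\fp$, and put
\begin{align*}
\mathcal A:=(\mathbb R\oplus F_\fp)\big/\{r(\log u,\log_pu)\mid r\in\Q,\ u\in U\}.
\end{align*}
The map $F_\fp\to\mathcal A$, $y\mapsto(0,y)$, is injective, since $\log$ is injective on $U$.
As in \cite{Ka5}, $\exp_p$ denotes a homomorphism on $\mathbb C_p$ extending the exponential series.
Since $\exp_p(\log_pu)\equiv u\bmod\mu_\infty$ for $u\in U$, we have a linear map
\begin{align*}
\mathrm{Exp}\colon\mathcal A\to\mathcal M,\qquad(x,y)\mapsto[\exp(x):\exp_p(y)].
\end{align*}
The space $\mathcal A$ of $\Q$ maps to that of $F$, compatibly with $\mathrm{Exp}$.
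For $\fp\mid\ff$ we put
\begin{align*}
Y(c):=(X(c),X_p(c))\in\mathcal A.
\end{align*}
It is independent of the datum by Proposition \ref{known}-(i).

For a CM-field $L$, Shimura's period symbol and its $p$-adic analogue give an $\mathcal M$-valued bilinear symbol $\bm p_L=[p_L:p_{L,p}]$ on formal sums of embeddings of $L$.
By \cite[Proposition 4]{Ka5}, for $\gamma\in\mathrm{Aut}(L)$ and a CM-field $L'\supset L$ we have
\begin{align} \label{shimura}
\bm p_L(\sigma\gamma,\sigma'\gamma)=\bm p_L(\sigma,\sigma'),\qquad
\bm p_L(\id,\sigma)=\sum_{\tilde\sigma|_L=\sigma}\bm p_{L'}(\id,\tilde\sigma).
\end{align}
Put $\bm t:=[2\pi i:(2\pi i)_p]$.
The ratio $\Pi(c):=[\mathrm P(c):\mathrm P_p(c)]$ is defined to be $0$ if $H_\ff$ has no CM-subfield.
Otherwise let $L$ be the maximal one and $\sigma_c\in\Gal(L/F)$ the image of $c$. Then
\begin{align*}
\Pi(c):=\zeta(0,c)\bm t+\frac1{[H_\ff:L]}\sum_{c'\in C_\ff}\zeta(0,c')\,\bm p_L(\sigma_c,\sigma_{c'}).
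\end{align*}
Without assuming any conjecture, we now have the following elements of $\mathcal M$:
\begin{align*}
\Gamma^0(c)=[\exp(X(c)):1]-\Pi(c),\qquad\Gamma(c)=\mathrm{Exp}(Y(c))-\Pi(c).
\end{align*}

\section{The reciprocity law for a single character}

In this section we eliminate the modulus from the conjectures.
Let $\chi$ be a character of $C_\ff$, with conductor $\ff_\chi$ and field $K_\chi$.
By $\chi(\fq)$ we always mean the value of the primitive character.
For a function $A$ on $C_\ff$ with values in a $\Q$-vector space $\mathcal V$, put
\begin{align*}
A_\ff(\chi):=\sum_{c\in C_\ff}\chi(c)\otimes A(c)\in\oq\otimes_\Q\mathcal V.
\end{align*}
We omit the index $\ff_\chi$ for $A=X,\Pi,\Gamma^0$, and the index $\ff_\chi\fp$ for $A=Y,\Gamma$.
The operators $\Phi_\tau$ act on the second factor only.

Derivatives of classical and $p$-adic $L$-functions at $0$ are read in the same way.
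For instance, $L'(0,\chi)$ means $\sum_c\chi(c)\otimes\zeta'(0,c)$.
Identities obtained by differentiating a factorization of $L$-functions remain true in this sense.
Indeed, they hold for all Galois conjugates of the characters, and the maps $a\otimes z\mapsto\alpha(a)z$ with $\alpha\in\Gal(\oq/\Q)$ are jointly injective.

If $\chi$ is totally odd, we take a CM-field $L\supset K_\chi$ abelian over $F$ and put
\begin{align*}
\Omega(\chi):=1\otimes\bm t+\sum_{\sigma\in\Gal(L/F)}\overline\chi(\sigma)\otimes\bm p_L(\id,\sigma).
\end{align*}
By (\ref{shimura}) this is independent of $L$.
Using $\bm p_L(\sigma_c,\sigma_{c'})=\bm p_L(\id,\sigma_{c'c^{-1}})$, we get
\begin{align} \label{Pi}
\Pi_\ff(\chi)=\prod_{\fq\mid\ff}(1-\chi(\fq))\cdot L(0,\chi)\,\Omega(\chi).
\end{align}
If $\chi$ is not totally odd, then $\sum_c\chi(c)\zeta(0,c)=0$, and the same computation gives $\Pi_\ff(\chi)=0$.

Let $\mathcal F:=\oq\otimes F_\fp^\times\subset\oq\otimes\mathcal B$. It is fixed pointwise by $W_{F_\fp}$.
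Proposition \ref{known}-(ii) gives
\begin{align} \label{eulerY}
Y_\ff(\chi)=\prod_{\fq\mid\ff,\ \fq\neq\fp}(1-\chi(\fq))\cdot Y(\chi)\qquad(\fp\mid\ff).
\end{align}
Together with (\ref{Pi}) it also gives
\begin{align}
\Gamma^0_\ff(\chi)&\equiv\prod_{\fq\mid\ff}(1-\chi(\fq))\cdot\Gamma^0(\chi)\mod\mathcal F,\label{euler0}\\
\Gamma_\ff(\chi)&=\prod_{\fq\mid\ff,\ \fq\neq\fp}(1-\chi(\fq))\cdot\Gamma(\chi)\qquad(\fp\mid\ff).\label{euler1}
\end{align}
Since $X_p(c)\in F_\fp$, a power of $\exp_p(X_p(c))$ lies in $F_\fp^\times$. Hence (\ref{euler0}) implies
\begin{align} \label{compare}
\Gamma(\chi)\equiv(1-\chi(\fp))\Gamma^0(\chi)\mod\mathcal F.
\end{align}

By Fourier inversion, a conjecture holds for $K$ if and only if its $\chi$-part holds for each character $\chi$ of $\Gal(K/F)$.
The $\chi$-part of Conjecture \ref{cY} is $\Gamma^0_\ff(\chi)\in\oq\otimes\mathcal B$. The $\chi$-parts of Conjecture \ref{cK} are
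\begin{align}
(\Phi_\tau-1)\Gamma_\ff^0(\chi)&=\overline\chi(\fp)\Gamma_{\ff\fp}(\chi)&&(\fp\nmid\ff,\ \deg_\fp\tau=1),\label{Ki}\\
\Phi_\tau\Gamma_\ff(\chi)&=\overline\chi(\tau)\Gamma_\ff(\chi)&&(\fp\mid\ff).\label{Kii}
\end{align}
We combine them into one formula. For $\tau\in W_{F_\fp}$ put
\begin{align*}
k_\chi(\tau):=\frac{\overline\chi(\tau)-1}{1-\chi(\fp)}\ \text{ if }\chi(\fp)\neq1,\qquad
k_\chi(\tau):=\deg_\fp\tau\ \text{ if }\chi(\fp)=1.
\end{align*}

\begin{prp} \label{crit}
Assume that $\Gamma^0(\chi)\in\oq\otimes\mathcal B$.
Then the $\chi$-part of {\rm Conjecture \ref{cY}} holds for all moduli.
The $\chi$-part of {\rm Conjecture \ref{cK}} holds for all moduli if and only if
\begin{align} \label{R}
(\Phi_\tau-1)\Gamma^0(\chi)=k_\chi(\tau)\Gamma(\chi)\qquad(\tau\in W_{F_\fp}).
\end{align}
If $\chi(\fp)=1$, then {\rm(\ref{Kii})} holds regardless of {\rm(\ref{R})}.
\end{prp}

\begin{proof}
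By (\ref{euler0}) and (\ref{euler1}), only the moduli $\ff_\chi$ and $\ff_\chi\fp$ have to be considered.
By (\ref{compare}) we have
\begin{align*}
(\Phi_\tau-1)\Gamma(\chi)=(1-\chi(\fp))(\Phi_\tau-1)\Gamma^0(\chi).
\end{align*}
If $\chi(\fp)\neq1$, this shows that (\ref{Kii}) is equivalent to (\ref{R}).
If $\chi(\fp)=1$, it proves (\ref{Kii}), since $\chi(\tau)=1$.

When $\fp\nmid\ff_\chi$ and $\deg_\fp\tau=1$, we have $k_\chi(\tau)=\overline\chi(\fp)$. So (\ref{Ki}) is a special case of (\ref{R}).
Finally, if $\chi(\fp)=1$, then (\ref{Ki}) implies (\ref{R}), because $\Gamma(\chi)$ is fixed by $W_{F_\fp}$ and the elements of degree $1$ generate this group.
\end{proof}

\begin{prp} \label{even}
If $\chi(s_\iota)=1$ for some $\iota\neq\id$, then the $\chi$-parts of both conjectures hold for all moduli and all $p$.
\end{prp}

\begin{proof}
We have $\Pi_\ff(\chi)=0$ for every $\ff$.
Pairing $c$ with $s_\iota c$ and using Proposition \ref{known}-(iv), we obtain $\Gamma^0(\chi)\in\mathcal F$ and $\Gamma(\chi)=0$.
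Thus both sides of (\ref{R}) vanish.
\end{proof}

\section{A descent formula}

In this section $p$ is any prime, and $\chi\neq1$ is a character with $K_\chi$ abelian over $\Q$.
Then $F/\Q$ is abelian, and we write $n=efg$ for the decomposition of $p$ in $F$.
Let $\psi_1,\dots,\psi_n$ be the primitive Dirichlet characters extending $\chi$ to $\Gal(K_\chi/\Q)$, and $d_i$ their conductors.
Both $\chi$ and $\ff_\chi$ are invariant under $\Gal(F/\Q)$.
We have $L(s,\chi)=\prod_iL(s,\psi_i)$, and the Euler factors at each rational prime agree. In particular
\begin{align} \label{atp}
\prod_i(1-\psi_i(p)T)=(1-\chi(\fp)T^f)^g.
\end{align}
We put
\begin{align*}
\varepsilon_i(T):=\frac{1-\chi(\fp)T^f}{1-\psi_i(p)T},\qquad l_i:=\prod_{j\neq i}L(0,\psi_j).
\end{align*}
By (\ref{atp}), $\varepsilon_i$ is a polynomial over $\mathbb Z[\psi_i]$. The logarithmic derivative of (\ref{atp}) gives
\begin{align} \label{logder}
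\sum_i\psi_i(p)T\varepsilon_i(T)=fg\,\chi(\fp)T^f.
\end{align}

\begin{thm} \label{descent}
Assume that $g=1$, or $\chi(\fp)\neq1$, or $K_\chi\not\subset F(\mu_{p^\infty})$. Then the element
\begin{align*}
\Delta(\chi):=nY(\chi)-\sum_{i=1}^n\varepsilon_i(1)\,l_i\,Y(\psi_i)
\end{align*}
of $\oq\otimes\mathcal A$ is zero. Here $Y(\psi_i)$ is formed over the base field $\Q$.
\end{thm}

\subsection{The formula up to an Euler factor}

The first two cases of Theorem \ref{descent} follow from the next proposition.

\begin{prp} \label{weak}
We always have $(1-\chi(\fp))^{g-1}\Delta(\chi)=0$.
\end{prp}

\begin{proof}
The modulus $\mathfrak m:=\ff_\chi p^2$ is stable under $\Gal(F/\Q)$.
By Proposition \ref{known}-(iii),
\begin{align*}
\sum_{\iota\in\Gal(F/\Q)}Y(\iota(c))=(\zeta'(0,c),\zeta_p'(0,c))\qquad(c\in C_{\mathfrak m}).
\end{align*}
Since $\chi(\iota(c))=\chi(c)$, the element $nY_{\mathfrak m}(\chi)$ is represented by the derivatives at $0$ of $\sum_c\chi(c)\zeta(s,c)$ and $\sum_c\chi(c)\zeta_p(s,c)$.

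The first function equals $\prod_i(1-\psi_i(p)p^{-s})L(s,\psi_i)$.
The second is the product of the corresponding $p$-adic functions.
To see this, compare their values at the non-positive integers divisible by $2(p-1)$, where they agree with the classical ones.
The pair of derivatives of the $i$th factors represents $Y(\psi_i)$.
The product rule and (\ref{atp}) therefore give
\begin{align*}
nY_{\mathfrak m}(\chi)=\sum_i\prod_{j\neq i}(1-\psi_j(p))\cdot l_iY(\psi_i)=(1-\chi(\fp))^{g-1}\sum_i\varepsilon_i(1)l_iY(\psi_i).
\end{align*}
On the other hand, $Y_{\mathfrak m}(\chi)=(1-\chi(\fp))^{g-1}Y(\chi)$ by (\ref{eulerY}).
\end{proof}

\subsection{Uniform bounds}

The next proposition holds for any totally real field, including $\Q$.
Let $\mathcal O_\fp$ be the ring of integers of $F_\fp$.

\begin{prp} \label{bound}
Fix an integral ideal $\mathfrak g$, finitely many Shintani domains and finitely many integral ideals.
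Consider only data whose $D$ and $\fa$ are among these.
There is $B\in\mathbb N$ such that the following hold for all primes $q\neq p$ and all $c\in C_{\mathfrak gq}$.
\begin{enumerate}
\item[\rm(i)] $B\zeta(0,c)\in\mathbb Z_{(p)}$.
\item[\rm(ii)] The values of $X(c)$ for two data differ by an element of $B^{-1}\mathbb Z_{(p)}\log E_+$.
\item[\rm(iii)] If $\fp\mid\mathfrak g$, then $BX_p(c)\in\mathcal O_\fp$.
\end{enumerate}
\end{prp}

\begin{proof}
Fix $\bm v$ and $\fa$.
For $\bm x\in R(c,\bm v)$, the element $q\bm x\ttt\bm v$ lies in the fixed lattice $(\fa\mathfrak g)^{-1}$.
So the entries of $\bm x$ lie in $M^{-1}\mathbb Z_{(p)}$, with $M$ independent of $q$ and $c$.
Hence, for a fixed polynomial $Q$ over a field of characteristic $0$,
\begin{quote}
$(*)$ the sums $\sum_{\bm x\in R(c,\bm v)}Q(\bm x)$, for all $q$ and $c$, lie in one finitely generated $\mathbb Z_{(p)}$-module.
\end{quote}
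With (\ref{zeta0}) this gives (i).

Two ideals allowed for the same $c$ are narrowly equivalent.
A chain of operations as in Proposition \ref{known}-(i) joining two pairs $(D,\fa)$ can be chosen independently of $q$ and $c$, and there are finitely many pairs.
Thus (ii) follows from (i) and from $(*)$ applied to the finitely many cones and ideals which occur in these chains.

For (iii) we bound the three terms of $X_p(c)$.
The ideal $(\bm x\ttt\bm v)\fa\mathfrak gq$ is prime to $\fp$.
So $\bm x\ttt\bm v$ lies in the compact set $\{z\in F_\fp\mid\mathrm{ord}_\fp z=-\mathrm{ord}_\fp(\fa\mathfrak g)\}$, on which $L\Gamma_p(z,\bm v)$ is continuous.
The ultrametric inequality then bounds the first term.
The second term is bounded by (i), since $\log_pF_\fp^\times$ is bounded.
By $(*)$ the numbers $V(c)$ generate a finitely generated $\mathbb Z_{(p)}$-module.
So do their images $V_p(c)$ under a linear map, and these are therefore bounded.
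\end{proof}

\subsection{The case of trivial zeros}

\begin{proof}[Proof of {\rm Theorem \ref{descent}}]
By Proposition \ref{weak} we may assume that $\chi(\fp)=1$ and $K_\chi\not\subset F(\mu_{p^\infty})$.
Let $\mathfrak o$ be the ring generated over $\mathbb Z_{(p)}$ by the values of all $\psi_i$.

Let $q\neq p$ be a prime unramified in $K_\chi$.
We consider the group ring $\mathcal R:=\mathfrak o[(\mathbb Z/q\mathbb Z)^\times]$, with basis elements $\langle a\rangle$, and the $\mathcal R$-valued characters
\begin{align*}
\bm\chi(\mathfrak b):=\chi(\mathfrak b)\langle N\mathfrak b\rangle,\qquad\bm\psi_i(a):=\psi_i(a)\langle a\rangle
\end{align*}
modulo $\ff_\chi q$ and $d_iq$. The notation of \S 3 extends to them.
Their $L$-functions, taken without Euler factors at $q$, satisfy $L(s,\bm\chi)=\prod_iL(s,\bm\psi_i)$.
We put $\phi:=\langle p\rangle$, so that $\bm\chi(\fp)=\phi^f$, and
\begin{align*}
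\bm l_i:=\prod_{j\neq i}L(0,\bm\psi_j),\qquad
\bm\Delta:=nY_{\ff_\chi\fp q}(\bm\chi)-\sum_i\varepsilon_i(\phi)\,\bm l_i\,Y_{d_ipq}(\bm\psi_i).
\end{align*}
Write $\bm\Delta=\sum_a\Delta_a\langle a\rangle$ with $\Delta_a\in\mathfrak o\otimes\mathcal A$.

\medskip\noindent
\emph{Step 1. There is $B\in\mathbb N$, independent of $q$, such that all $\Delta_a$ lie in
$\mathcal L:=\mathfrak o\otimes B^{-1}\mathcal O_\fp\subset\mathfrak o\otimes\mathcal A$.}

Fix a Shintani domain $D$ and integral representatives $\mathfrak b$ of the narrow ideal classes.
We use only the Galois conjugates of $D$, of the $\mathfrak b$, and of the $\fp\mathfrak b$.
Such data give a representative $(x,y)\in\mathcal R\otimes(\mathbb R\oplus F_\fp)$ of $\bm\Delta$.
By Proposition \ref{bound}-(i), (iii) for $F$ and for $\Q$, we have $y\in\mathcal R\otimes B_1^{-1}\mathcal O_\fp$ with $B_1$ independent of $q$.

Let $\approx$ denote congruence modulo $\mathcal R\otimes B_2^{-1}\mathbb Z_{(p)}\log U$, for a suitable $B_2$ independent of $q$.
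We apply Proposition \ref{known}-(ii) with $\fq=\fp$, and Proposition \ref{known}-(iii).
Using Proposition \ref{bound}-(i), (ii) and $\pi_\fp^ep^{-h}\in U$, we obtain
\begin{align*}
X_{\ff_\chi\fp q}(\bm\chi)&\approx(1-\phi^f)X_{\ff_\chi q}(\bm\chi)+\tfrac1e\phi^fL(0,\bm\chi)\log p,\\
nX_{\ff_\chi q}(\bm\chi)&\approx L'(0,\bm\chi).
\end{align*}
Over $\Q$ we have $X(c)=\zeta'(0,c)$, and so
\begin{align*}
X_{d_ipq}(\bm\psi_i)=(1-\psi_i(p)\phi)L'(0,\bm\psi_i)+\psi_i(p)\phi\,L(0,\bm\psi_i)\log p.
\end{align*}
By the definition of $\varepsilon_i$ and (\ref{logder}), it follows that
\begin{align*}
\sum_i\varepsilon_i(\phi)\bm l_iX_{d_ipq}(\bm\psi_i)=(1-\phi^f)L'(0,\bm\chi)+fg\,\phi^fL(0,\bm\chi)\log p.
\end{align*}
As $n/e=fg$, we get $x\approx0$.
In other words $x=B_2^{-1}\log u$ with $u\in\mathcal R\otimes U$.
Then $\bm\Delta$ is also represented by $(0,y-B_2^{-1}\log_pu)$.
Since $\log_pU$ is bounded, Step 1 is proved.

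\medskip\noindent
\emph{Step 2. Let $r_q$ be the order of $p^f$ modulo $q$. Then}
\begin{align} \label{small}
\prod_{\fq\mid q}(1-\chi(\fq))\cdot\Delta(\chi)\in r_q\mathcal L.
\end{align}

Let $\kappa$ be a character modulo $q$ with $\kappa(p)^f\neq1$, and put $\chi':=\chi\cdot(\kappa\circ N)$.
This character has conductor $\ff_\chi q$, and its extensions are the $\psi_i\kappa$.
The polynomials attached to it are the $\varepsilon_i(\kappa(p)T)$.
Hence $\kappa(\bm\Delta)=\Delta(\chi')$.
This vanishes by Proposition \ref{weak}, because $\chi'(\fp)=\kappa(p)^f\neq1$.

Thus every character modulo $q$ kills $(1-\phi^f)\bm\Delta$, which means that $\Delta_{p^fa}=\Delta_a$ for all $a$.
By Step 1 we get $\sum_a\Delta_a\in r_q\mathcal L$.
This sum is the value of the trivial character on $\bm\Delta$.
It equals the left-hand side of (\ref{small}), by (\ref{eulerY}) and $\prod_i(1-\psi_i(q))=\prod_{\fq\mid q}(1-\chi(\fq))$.

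\medskip\noindent
\emph{Step 3. Choice of $q$.}

Let $m\geq2$ and $F_m:=F(\mu_{p^m})$, and let $\theta$ be a real root of $T^{p^2}-p$.
We have $K_\chi\not\subset F_m$ by assumption.
We also have $\theta\notin F_m$, since $F_m/\Q$ is abelian and $\Q(\theta)/\Q$ is not normal.
A group is not the union of two proper subgroups.
Hence some $\gamma\in\Gal(K_\chi F_m(\theta)/F_m)$ moves $\theta$ and is non-trivial on $K_\chi$.

By Chebotarev's theorem there is a prime $q\neq p$, unramified in $K_\chi F_m(\theta)$, having $\gamma$ as a Frobenius element.
It splits completely in $F$, it satisfies $q\equiv1\bmod p^m$, and $\chi(\fq)\neq1$ for all $\fq\mid q$.
Moreover $p$ is not a $p^2$th power modulo $q$.
Therefore the order of $p$ modulo $q$ is divisible by $p^{m-1}$, and so is $fr_q$.

Let $w$ be the order of $\chi$. Each $1-\chi(\fq)$ divides $w$ in $\mathfrak o$, so (\ref{small}) gives
$fw^n\Delta(\chi)\in p^{m-1}\mathcal L$.
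This holds for every $m$, and $\mathcal L$ is a finitely generated $\mathbb Z_p$-module. Hence $\Delta(\chi)=0$.
\end{proof}

\section{The case when $K$ is abelian over $\Q$}

\begin{proof}[Proof of {\rm Theorem \ref{main}}]
For the base field $\Q$, Conjecture \ref{cY} holds for all moduli, and so does Conjecture \ref{cK} when $p$ is odd \cite[\S 4, Theorem 3]{Ka5}.
So let $F\neq\Q$, and let $\chi$ be a character of $\Gal(K/F)$.
Since $K/\Q$ is abelian, $\chi$ is totally even or totally odd.
The first case is covered by Proposition \ref{even}.
Assume that $\chi$ is totally odd, and use the notation of \S 4. All $\psi_i$ are odd.

We compute $\Omega(\chi)$ and the $\Omega(\psi_i)$ with the same CM-field $K_\chi$.
The function $\sum_i\overline\psi_i$ equals $n\overline\chi$ on $\Gal(K_\chi/F)$ and vanishes elsewhere on $\Gal(K_\chi/\Q)$.
Hence $n\Omega(\chi)=\sum_i\Omega(\psi_i)$, and (\ref{Pi}) yields
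\begin{align*}
n\Pi(\chi)=\sum_il_i\Pi(\psi_i),\qquad n\Pi_{\ff_\chi\fp}(\chi)=\sum_i\varepsilon_i(1)l_i\Pi_{d_ip}(\psi_i).
\end{align*}
By Proposition \ref{known}-(i), (iii), $nX(\chi)$ is congruent to $L'(0,\chi)=\sum_il_iX(\psi_i)$ modulo $\oq\otimes\log E_+$.
We conclude that
\begin{align}
n\Gamma^0(\chi)&\equiv\sum_il_i\Gamma^0(\psi_i)\mod\mathcal F,\label{d0}\\
n\Gamma(\chi)&=\sum_i\varepsilon_i(1)l_i\Gamma(\psi_i)+\mathrm{Exp}(\Delta(\chi)).\label{d1}
\end{align}
By (\ref{d0}) we have $\Gamma^0(\chi)\in\oq\otimes\mathcal B$. This proves Conjecture \ref{cY} for $K$.

Next let $p$ be odd and $\tau\in W_{F_\fp}\subset W_{\Q_p}$. We claim that
\begin{align*}
k_{\psi_i}(\tau)=\varepsilon_i(1)k_\chi(\tau).
\end{align*}
Note that $\psi_i(\tau)=\chi(\tau)$. There are three cases.
\begin{itemize}
\item If $\chi(\fp)\neq1$, then $\psi_i(p)\neq1$ by (\ref{atp}), and the claim follows from the definitions.
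\item If $\chi(\fp)=1$ and $\psi_i(p)\neq1$, then both sides are $0$.
\item If $\chi(\fp)=\psi_i(p)=1$, then both sides are $f\deg_\fp\tau$.
\end{itemize}
By Proposition \ref{crit} over $\Q$, formula (\ref{R}) holds for each $\psi_i$.
Applying $\Phi_\tau-1$ to (\ref{d0}) and using (\ref{d1}), we obtain
\begin{align} \label{final}
n(\Phi_\tau-1)\Gamma^0(\chi)=\sum_il_ik_{\psi_i}(\tau)\Gamma(\psi_i)=k_\chi(\tau)\bigl(n\Gamma(\chi)-\mathrm{Exp}(\Delta(\chi))\bigr).
\end{align}
By Theorem \ref{descent} this is (\ref{R}), except possibly when $g>1$, $\chi(\fp)=1$ and $K_\chi\subset F(\mu_{p^\infty})$.
In that case $\fp$ is exceptional for $K$, and (\ref{Kii}) still holds by the last assertion of Proposition \ref{crit}.
This proves (i) and (ii).

Finally, let $\fp$ be exceptional.
Then some totally odd character $\chi$ with $\chi(\fp)=1$ is the restriction of an odd Dirichlet character $\psi$ of $p$-power conductor.
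Consider the element $-1$ of the inertia group $\mathbb Z_p^\times\subset\Gal(\Q^{\mathrm{ab}}/\Q)$.
If $e$ were odd, this element would fix $F$, and so it would lie in the inertia group of $\fp$.
But $\psi$ takes the value $-1$ on it, while $\chi$ is unramified at $\fp$.
Thus $e$ is even. Since also $g>1$, the degree $n=efg$ is even and at least $4$.
\end{proof}

\begin{rmk}
By {\rm(\ref{final})}, at an exceptional prime it would suffice to prove $\Delta(\chi)=0$ for the totally odd $\chi$ with $K_\chi\subset F(\mu_{p^\infty})$ and $\chi(\fp)=1$.
Our method does not reach these characters: for large $m$, the condition $q\equiv1\bmod p^m$ makes the Euler factor in {\rm(\ref{small})} vanish.
\end{rmk}

\section{Relation to Stark units}

\begin{proof}[Proof of {\rm Theorem \ref{stark}}]
Let $\chi$ be a character of $C_\ff$.
If it is totally odd, then $K_\chi$ is a CM-field, and Theorem \ref{main} applies to it.
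If $\chi(s_\iota)=1$ for some $\iota\neq\id$, then Proposition \ref{even} applies.
Every other character is trivial on $s_\id$, and so factors through $\Gal(H/F)$.
Hence, under our assumptions, each conjecture holds if and only if it holds for $H$.

Let $\chi$ be a character of $\Gal(H/F)$ and put $u_\chi:=\sum_\sigma\chi(\sigma)\otimes[u(\sigma):1]$.
The period terms vanish, and $\sum_c\chi(c)\zeta(0,c)=0$.
So Proposition \ref{known}-(iv) with $\iota=\id$ gives
\begin{gather*}
\Gamma^0_\ff(\chi)\equiv u_\chi\mod\mathcal F,\\
\Gamma_\ff(\chi)=u_\chi\quad(\fp\mid\ff),\qquad
\Gamma_{\ff\fp}(\chi)=(1-\chi(\fp))u_\chi\quad(\fp\nmid\ff).
\end{gather*}
The first congruence proves (i).
If the $u(\sigma)$ are algebraic, then $\Phi_\tau$ acts on them as $\tau$, and both (\ref{Ki}) and (\ref{Kii}) become $\tau(u_\chi)=\overline\chi(\tau)u_\chi$.
The elements of degree $1$ generate $W_{F_\fp}$, so (ii) follows by Fourier inversion.
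\end{proof}

\begin{crl} \label{crl}
Let $F$ and $\ff$ be as in {\rm Theorem \ref{stark}}.
\begin{enumerate}
\item[\rm(i)] If $F$ is a real quadratic field, then {\rm Conjecture \ref{cY}} holds for every $c\in C_\ff$.
\item[\rm(ii)] Assume that every character of $C_\ff$ which is even at $\id$ and odd at all other real places is quadratic.
Then {\rm Conjecture \ref{cY}} holds for every $c\in C_\ff$.
So does {\rm Conjecture \ref{cK}}, if $p$ is odd and $\fp$ is not exceptional for $H_\ff$.
\end{enumerate}
\end{crl}

\begin{proof}
By the preceding proof, only the characters $\chi$ whose only even place is $\id$ remain.

(i) Let $\iota\neq\id$. Then $u_\chi$ is a linear combination of the Stark--Shintani invariants
\begin{align*}
\exp\bigl(\zeta'(0,c)+\zeta'(0,s_\id c)-\zeta'(0,s_\iota c)-\zeta'(0,s_\id s_\iota c)\bigr).
\end{align*}
These are algebraic by the theorem of Radchenko and Wheeler \cite[Theorem 1 and \S 2.3]{RW}.

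(ii) The units of $K_\chi$ of relative norm $1$ form a group of rank $1$. Let $\eta$ be one of infinite order.
The class number formulas for $K_\chi$ and $F$ give $L'(0,\chi)\in\Q^\times\log|\eta|$.
Thus $u_\chi$ is a rational power of $\eta$, and $\tau(\eta)=\eta^{\chi(\tau)}$.
\end{proof}

\begin{exm}
Let $F=\Q(\sqrt5)$, $\ff=(4)$ and $\epsilon=\frac{1+\sqrt5}2$.
Then $|C_\ff|=4$ and $H_\ff=F(\sqrt{-1},\sqrt\epsilon)$.
This field is not abelian over $\Q$, and its maximal CM-subfield is $F(\sqrt{-1})$.
By {\rm Corollary \ref{crl}-(ii)}, both conjectures hold for each of the four classes and at every odd prime.
Here each invariant involves both CM-periods and a Stark unit of infinite order.
\end{exm}

\end{document}
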